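\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\C}{\mathbb{C}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hf}{\mathsf{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smsh}{\mathbin{\#}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
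\DeclareMathOperator{\rk}{rk}

\title{A short proof of versality\\ for the Calogero-Moser deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G\subset Sp(V)$ be a finite group. Assuming that the general
Calogero-Moser space of $G$ is smooth, Ginzburg and Kaledin proved that the
universal Poisson deformation of $V/G$ has an affine space as its base, and
that the classifying map of the Calogero-Moser deformation is surjective and
generically \'etale. We give a short proof which works for every $G$ and shows
that the map is finite, a fact due to Bellamy. The main step is to lift a
vector field to a Cohen-Macaulay module and differentiate the defining
relation of the symplectic reflection algebra.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Main results.}

\subsection{Introduction.}
Fix a complex symplectic vector space $V$ and a finite group $G\subset Sp(V)$.
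Put $R=\C[V]$ and $A=R^G$, so that $V/G=\Spec A$. Both algebras are graded by
the degree of polynomials and carry a Poisson bracket of degree $-2$. Write
$\Sigma=\{s\in G\mid \rk(1-s)=2\}$ for the set of symplectic reflections, $C$
for the space of conjugation invariant functions $\Sigma\to\C$, and
$\bn=\dim C$.

Etingof and Ginzburg \cite{EG} constructed a Poisson deformation
$\{\M_c\}_{c\in C}$ of $V/G$, the \emph{Calogero-Moser deformation}. The
following theorem compares it with the universal one. The terms are recalled
in Subsections~\ref{def.sub} and~\ref{cm.sub}.

\begin{theorem}[Versality]\label{main}
For every finite group $G\subset Sp(V)$ the following holds.
\begin{enumerate}
\item[(i)] We have $\dim HP^2(A)=\bn$, and $A$ has a universal graded Poisson
deformation whose base is the entire vector space $HP^2(A)$. The same family
is formally universal.
\item[(ii)] The classifying map $\kappa\colon C\to HP^2(A)$ of the
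Calogero-Moser deformation is finite, surjective and generically \'etale.
\end{enumerate}
\end{theorem}

The main theorem of Ginzburg and Kaledin \cite[Theorem 1.18]{GK} is this
statement, without finiteness, under the assumption that $\M_c$ is smooth for
general $c$. Their proof computes $HP^2(A)$ by means of Slodowy slices and a
theory of Poisson cohomology with supports. It then studies $\kappa$ through
the Hochschild cohomology of symplectic reflection algebras and a Morita
equivalence, which is where smoothness is needed.

Finiteness for all $G$ is \cite[Conjecture 1.19]{GK}. It was proved by Bellamy
\cite[Theorem 1.4]{Be}, whose argument rests on Namikawa's theory of
deformations of $\mathbb{Q}$-factorial terminalizations \cite{N2,N3}, on
Losev's description of the completions of symplectic reflection algebras
\cite{Lo}, and on the identification of $\kappa$ in dimension two. Bellamy
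also shows that $\kappa$ is the quotient by Namikawa's Weyl group, a
refinement that we do not address.

Thus only the proof of Theorem~\ref{main} is new. It uses none of the tools
just listed. Apart from the construction of $\M_c$ and standard commutative
algebra, it relies on Grothendieck's theorem on algebraic de Rham cohomology
and on Klein's equations for the surfaces $\C^2/\Gamma$.

\subsection{Poisson deformations.}\label{def.sub}
Let $\Lambda$ be either a local Artin $\C$-algebra with residue field $\C$, or
a finitely generated non-negatively graded commutative algebra with
$\Lambda_0=\C$. Let $\m$ be its augmentation ideal. A \emph{Poisson
deformation} of $A$ over $\Lambda$ is a flat Poisson $\Lambda$-algebra
$\widetilde A$ with an identification $\widetilde A/\m\widetilde A=A$.
Isomorphisms must respect this identification. In the graded case we require
$\widetilde A$ to be non-negatively graded with bracket of degree $-2$, and
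all maps to be graded.

A graded deformation is \emph{universal} if every graded deformation is
isomorphic to its pull-back along a unique graded map of bases. It is
\emph{formally universal} if every deformation over an Artin base is
isomorphic to its pull-back along a unique pointed map.

The space $HP^1(A)$ consists of the Poisson derivations of $A$ modulo the
Hamiltonian ones, and $HP^2(A)$ is the space of isomorphism classes of
deformations over $\C[\eps]/\eps^2$. An element $z\in\C^*$ acts on $A_i$ by
$z^i$. It acts on $HP^2(A)$ by transport of structure, followed by
multiplication of the bracket by $z^2$. A class has \emph{weight} $k$ if $z$
multiplies it by $z^{-k}$ for all $z$. Linear functions on the weight $k$
subspace are given degree $k$.

\begin{prop}\label{bound}
We have $HP^1(A)=0$ and $\dim HP^2(A)\le\bn$. The space $HP^2(A)$ is spanned
by classes of positive weight.
\end{prop}

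The proof occupies Sections~\ref{gen.sec}--\ref{hp2.sec}. By general
deformation theory, which we spell out in the Appendix, this has the following
consequence.

\begin{prop}\label{kur}
There is a $\C^*$-stable closed subscheme $S\subset HP^2(A)$ and a graded
Poisson deformation of $A$ over $S$ from which every graded Poisson
deformation is obtained by pull-back along a graded map. If $S=HP^2(A)$, this
deformation is universal and formally universal.
\end{prop}

\subsection{The Calogero-Moser family.}\label{cm.sub}
For $s\in\Sigma$, let $\omega_s$ be the skew form on $V^*$ which has radical
$\Ker(1-s)$ and agrees with the Poisson bracket on the image of $1-s$. The
\emph{symplectic reflection algebra} $\Hf$ is the quotient of
$(TV^*\smsh G)\otimes\C[C]$ by the relations
\[
[x,y]=\sum\nolimits_{s\in\Sigma}\mathbf{c}_s\,\omega_s(x,y)\,s,
\qquad x,y\in V^*,
\]
where $\mathbf{c}_s\in C^*$ is evaluation at $s$. It is graded, with $G$,
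$V^*$ and $C^*$ in degrees $0$, $1$ and $2$. Put $e=|G|^{-1}\sum_g g$. The
Calogero-Moser deformation is defined by the following two facts, see
\cite[\S1, in particular Theorems 1.3 and 1.6]{EG}.
\begin{itemize}
\item The algebra $\Hf$ is free over $\C[C]$, with fiber $R\smsh G$ at
$0\in C$.
\item The algebra $\B=e\Hf e$ is commutative, and it has a natural bracket
making it a graded Poisson deformation of $e(R\smsh G)e=A$ over $\C[C]$.
\end{itemize}
The variety $\M_c$ is the fiber of $\Spec\B$ over $c$. We need no formula for
the bracket, because the family is non-trivial along every line even when the
bracket is ignored.

\begin{prop}\label{line}
Let $c\in C$, and let $Z$ be the pull-back of $\B$ along the map $\C\to C$,
$u\mapsto uc$, where $\deg u=2$. If $Z\cong A[u]$ as graded $\C[u]$-algebras,
then $c=0$.
\end{prop}

This is the central point of the paper. It is proved in
Section~\ref{lift.sec}, which can be read independently of the other sections.

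\subsection{Proof of Theorem~\ref{main}.}
Proposition~\ref{kur} gives a graded map $\kappa\colon C\to S\subset HP^2(A)$
which induces $\B$. If $\kappa(c)=0$, then $\kappa$ vanishes on the line
$\C c$, by homogeneity. So $\B$ is trivial along this line, and $c=0$ by
Proposition~\ref{line}. The scheme $\kappa^{-1}(0)$ is therefore finite, and
the graded Nakayama lemma shows that $\kappa$ is a finite map.

The image of $\kappa$ is then closed of dimension $\bn$, while
$\dim HP^2(A)\le\bn$ by Proposition~\ref{bound}. Hence $\dim HP^2(A)=\bn$, the
map $\kappa$ is onto $HP^2(A)$, and $S=HP^2(A)$. Universality now follows from
Proposition~\ref{kur}. Finally, a finite surjective map of complex varieties
is generically \'etale.\qed

\begin{remark}
In particular, each fiber of each graded Poisson deformation of $V/G$ is
isomorphic to some $\M_c$. A projective symplectic resolution $X\to V/G$
yields such a deformation with a smooth fiber whose cohomology ring is that of
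$X$ \cite[Theorem 1.13]{GK}. So in this case some $\M_c$ is smooth and has the
cohomology ring of $X$. This is the link through which the two applications
\cite[Theorems 1.1 and 1.2]{GK} reduce to results on smooth Calogero-Moser
spaces in \cite{Go} and \cite[Theorem 1.8]{EG}. We do not reprove the results
quoted in this remark, and we do not use them elsewhere.
\end{remark}

\subsection{Sources.}
The concluding dimension count is the one applied to resolutions in
\cite[\S1.5]{GK} and \cite{N2}. Proposition~\ref{bound} is part of
\cite[Proposition 1.16]{GK}, and from there we keep the idea of looking at the
strata of codimension two. We replace Slodowy slices by Poisson traces. Their
role along symplectic leaves is familiar from Etingof and Schedler \cite{ES},
and on Kleinian surfaces they were computed, and compared with traces on the
quantization, by Alev and Lambre \cite{AL}. Twisted traces on the Weyl algebra
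are also well known, see \cite{AFLS,Fe}.

Lemma~\ref{lift} is an analogue for modules of the lifting of vector fields to
crepant resolutions \cite[Lemma 5.3]{GK}. Passing to the smooth cover is
Herzog's device \cite{He}, and the existence of connections in the surface
case is known, see \cite{EGu}. The description of $\End_Z(P)$ in
Section~\ref{lift.sec} is a form of \cite[Theorem 1.5]{EG}. We have not seen
these facts used to prove that $\kappa$ is finite.

\section{Generalities on first order deformations.}\label{gen.sec}

Let $D=\bigcup_{g\ne1}V^g$ and $U=(V\setminus D)/G$. The subspaces $V^g$ are
symplectic, so $D$ has complex codimension at least $2$. Hence
$\Gamma(U,\calo)=A$, and $H^i(U,\C)=H^i(V\setminus D,\C)^G=0$ for $i=1,2$. The
variety $U$ is smooth and symplectic. The algebraic de Rham complex of a
smooth variety computes its singular cohomology \cite{Gr}, so
\begin{equation}\label{dr}
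\mathbb{H}^1(U,\Omega^\bullet)=\mathbb{H}^2(U,\Omega^\bullet)=0.
\end{equation}
For $a\in A$, the derivation $\{a,-\}$ of the sheaf $\calo_U$ acts on the
graded space $H^1(U,\calo)$.

\begin{lemma}\label{first}
We have $HP^1(A)=0$. There is a linear embedding of $HP^2(A)$ onto a graded
subspace of
\[
\bigl\{\phi\in H^1(U,\calo)\bigm| \{a,\phi\}=0\text{ for all }a\in A\bigr\},
\]
under which degree $j$ corresponds to weight $2-j$.
\end{lemma}

\begin{proof}
A Poisson derivation of $A$ corresponds, via the symplectic form $\omega$, to
a closed $1$-form on $U$. By \eqref{dr} this form is $da$ for some $a\in A$,
so the derivation is Hamiltonian.

First order Poisson deformations of the sheaf $\calo_U$ are classified by
$\mathbb{H}^2(U,\Omega^{\ge1})$, cf.\ \cite[Propositions 8 and 9]{N1}. Indeed,
the product can be trivialized on the members $U_i$ of an affine cover. The
trivializations differ by vector fields, that is, by $1$-forms $\beta_{ij}$.
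The bracket is given on $U_i$ by a closed form $\omega+\eps\omega_i$, and the
gluing condition is $\omega_i-\omega_j=d\beta_{ij}$. By \eqref{dr}, the
connecting map
\[
H^1(U,\calo)\to\mathbb{H}^2(U,\Omega^{\ge1}),\qquad
[f_{ij}]\mapsto[(df_{ij},0)],
\]
is bijective. In other words, each deformation is glued from trivial ones by
automorphisms $1+\eps\{f_{ij},-\}$, for a unique class $\phi=[f_{ij}]$.

A first order deformation $\widetilde A$ of $A$ localizes to a deformation
$\widetilde\calo$ of $\calo_U$. This defines a linear map
$HP^2(A)\to H^1(U,\calo)$. Comparing the exact sequences
$0\to A\to\widetilde A\to A\to0$ and
$0\to A\to\Gamma(U,\widetilde\calo)\to A$, we find
$\widetilde A=\Gamma(U,\widetilde\calo)$. So the map is injective. Moreover,
each $a\in A$ lifts to a section of $\widetilde\calo$, say $a+\eps b_i$ on
$U_i$. Then $\{f_{ij},a\}=b_i-b_j$, which means that $\{a,\phi\}=0$.

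Finally, $z\in\C^*$ carries the derivation $\{f_{ij},-\}$ to
$z^{-2}\{z\cdot f_{ij},-\}$. Hence the image is $\C^*$-stable, and degrees and
weights match as stated.
\end{proof}

\section{The two-dimensional case.}\label{dim2.sec}

Let $W$ be a symplectic plane and $\Gamma\subset Sp(W)$ a non-trivial finite
group. Put $A_\Gamma=\C[W]^\Gamma$, and let
$\mathrm{Tr}_\Gamma=(A_\Gamma/\{A_\Gamma,A_\Gamma\})^*$ be the space of
\emph{Poisson traces}. Here $\{A_\Gamma,A_\Gamma\}$ is the linear span of all
brackets.

We use one classical fact, see \cite[\S6]{Sl}. One has
$A_\Gamma=\C[x,y,z]/(f)$, where $f$ is one of the weighted homogeneous
polynomials
\[
xy+z^m,\quad x^2+y^2z+z^{m+1},\quad x^2+y^3+z^4,\quad x^2+y^3+yz^3,\quad
x^2+y^3+z^5.
\]
The dimension $\mu$ of $\C[x,y,z]/(f_x,f_y,f_z)$, which is $m-1$, $m+2$, $6$,
$7$, $8$ respectively, equals the number of conjugacy classes in
$\Gamma\setminus\{1\}$.

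\begin{lemma}\label{traces}
Let $N\subset Sp(W)$ be a finite group containing $\Gamma$ as a normal
subgroup. Then $\dim(\mathrm{Tr}_\Gamma)^N$ is the number of $N$-conjugacy
classes in $\Gamma\setminus\{1\}$.
\end{lemma}

\begin{proof}
We first show that $\dim\mathrm{Tr}_\Gamma\le\mu$. Up to a non-zero constant,
the bracket on $A_\Gamma$ is
$\{g,h\}=df\wedge dg\wedge dh/(dx\wedge dy\wedge dz)$, since both sides are
nowhere vanishing bivector fields on $(W\setminus0)/\Gamma$. Let $\iota$ be
contraction with the weighted Euler field on $\C^3$, and let $\eta$ be a
homogeneous $2$-form of degree $k>0$. We have $k\eta=d\iota\eta+\iota d\eta$.
Applying $\iota$ to $df\wedge d\eta=0$ gives
$df\wedge\iota d\eta=(\deg f)f\,d\eta$. Therefore
\[
k\,df\wedge\eta\equiv df\wedge d\iota\eta \pmod f.
\]
Since $d\iota\eta$ is a sum of forms $dg\wedge dh$, the space
$\{A_\Gamma,A_\Gamma\}$ contains the image of the ideal $(f_x,f_y,f_z)$. This
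gives the bound.

Next we construct $\mu$ traces on which the action of $N$ is visible. The
Moyal product on $\C[W]$ is defined by the identity of power series
$e^v*e^w=e^{\{v,w\}/2}e^{v+w}$ in $v,w\in W^*$. For homogeneous $a$ and $b$,
\begin{equation}\label{moyal}
a*b-b*a=\{a,b\}+(\text{terms of degree}<\deg a+\deg b-2).
\end{equation}
For $\gamma\in\Gamma\setminus\{1\}$, the operator $1-\gamma$ is invertible on
$W^*$. Put $J_\gamma=(1+\gamma)(1-\gamma)^{-1}$. The form $\{v,J_\gamma w\}$
is symmetric, because
$\{(1-\gamma)v,(1+\gamma)w\}=\{v,\gamma w\}+\{w,\gamma v\}$. Define a
functional $\tau_\gamma$ on $\C[W]$ by
\[
\tau_\gamma(e^v)=e^{q_\gamma(v)},\qquad
q_\gamma(v)=\tfrac14\{v,J_\gamma v\}.
\]
By symmetry,
\[
q_\gamma(v+w)-q_\gamma(\gamma v+w)
=\tfrac14\{(1+\gamma)v+2w,\,(1+\gamma)v\}
=\tfrac12\{w,\gamma v\}-\tfrac12\{v,w\}.
\]
This says that $\tau_\gamma(a*b)=\tau_\gamma(b*\gamma a)$ for all $a,b$. In
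particular, $\tau_\gamma$ kills $a*b-b*a$ for $a,b\in A_\Gamma$.

The quadratic forms $q_\gamma$ are distinct, since
$J_\gamma+1=2(1-\gamma)^{-1}$. Restricting the functions $e^{q_\gamma}$ to a
general line, we see that the $\tau_\gamma$ are linearly independent. The
group $N$ permutes them by conjugating $\gamma$. So the space $\Theta$ of
their $\Gamma$-invariant linear combinations has dimension $\mu$, and
$\dim\Theta^N$ is the number of $N$-conjugacy classes in
$\Gamma\setminus\{1\}$.

Let $F^k\Theta$ consist of the functionals in $\Theta$ that vanish in degrees
$<k$. By \eqref{moyal}, the degree $k$ component of $\tau\in F^k\Theta$ is a
Poisson trace on $A_\Gamma$. As $\tau$ is $\Gamma$-invariant, this trace is
zero only if $\tau\in F^{k+1}\Theta$. We obtain an $N$-equivariant embedding
$\operatorname{gr}_F\Theta\hookrightarrow\mathrm{Tr}_\Gamma$, which is
bijective by the first paragraph. Since $N$ is finite,
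$\dim(\mathrm{Tr}_\Gamma)^N=\dim\Theta^N$.
\end{proof}

\section{An upper bound for $HP^2(V/G)$.}\label{hp2.sec}

Consider the subspaces $L=V^s$, $s\in\Sigma$. They are the components of $D$
of codimension two. For each of them write $V=W\oplus L$ with $W=L^\perp$. Let
$\Gamma_L\subset N_L\subset G$ be the pointwise and the setwise stabilizers of
$L$. The group $N_L$ acts on $W$, and its normal subgroup $\Gamma_L$ acts
faithfully. The set $\Sigma$ is the disjoint union of the sets
$\Gamma_L\setminus\{1\}$, and two elements of $\Gamma_L\setminus\{1\}$ can be
conjugated into each other only by an element of $N_L$. So Lemma~\ref{traces},
applied to the image of $N_L$ in $Sp(W)$, gives
\begin{equation}\label{count}
\sum\nolimits_{L\bmod G}\dim(\mathrm{Tr}_{\Gamma_L})^{N_L}=\bn.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{bound}]
We have $H^1(U,\calo)=H^1(V\setminus D,\calo)^G=H^2_D(R)^G$. The regular ring
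$R$ has an injective resolution, the Cousin complex, whose $i$-th term is the
sum of the modules $H^i_\p(R_\p)$ over the primes $\p$ of height $i$. Its
subcomplex of sections supported in $D$ begins in degree two. Hence
localization gives an embedding
\[
H^2_D(R)\hookrightarrow\bigoplus\nolimits_L I_L,\qquad I_L=H^2_\p(R_\p),
\]
where $\p$ is the ideal of $L$. It commutes with $G$, with dilations and with
vector fields. If $x,y$ are symplectic coordinates on $W$, then $I_L$ has the
basis $x^{-i}y^{-j}$, $i,j\ge1$, over the field $\C(L)$.

Let $\phi\in H^1(U,\calo)$ satisfy $\{A,\phi\}=0$. Fix $L$, write
$\Gamma=\Gamma_L$, and let $\phi_L$ be the component of $\phi$ in $I_L$. The
map
\[
R^\Gamma\to I_L,\qquad a\mapsto\{a,\phi_L\},
\]
is a derivation which kills $A$ and takes values in an $R_\p$-module. A
general point of $L$ has stabilizer $\Gamma$, so $V/\Gamma\to V/G$ is \'etale
at the generic point of $L$. The derivation is therefore zero on all of
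$R^\Gamma=A_\Gamma\otimes\C[L]$.

Linear functions on $L$ act on $I_L$ as the constant vector fields along $L$.
It follows that $\phi_L$ is a combination of the $x^{-i}y^{-j}$ with
\emph{constant} coefficients. Such a combination is determined by the
functional
\[
\C[W]\to\C,\qquad
b\mapsto\operatorname{Res}(b\,\phi_L)
=\text{coefficient of $x^{-1}y^{-1}$ in $b\,\phi_L$}.
\]
The residue is $Sp(W)$-invariant and kills partial derivatives, hence
brackets. For $a\in A_\Gamma$ we get
$\operatorname{Res}(\{a,b\}\phi_L)=\operatorname{Res}\{a,b\,\phi_L\}=0$. The
functional is also $N_L$-invariant, because $\phi$ is $G$-invariant. It is
thus determined by its restriction to $A_\Gamma$, which is an
$N_L$-invariant Poisson trace.

Since $\phi_{gL}=g\phi_L$, Lemma~\ref{first} now gives an embedding
\begin{equation}\label{emb}
HP^2(A)\hookrightarrow
\bigoplus\nolimits_{L\bmod G}(\mathrm{Tr}_{\Gamma_L})^{N_L}.
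\end{equation}
So $\dim HP^2(A)\le\bn$ by \eqref{count}. The monomials $x^{-i}y^{-j}$ have
degree at most $-2$, so all weights are at least $4$. The vanishing of
$HP^1(A)$ is part of Lemma~\ref{first}.
\end{proof}

\begin{remark}
By Theorem~\ref{main}, the map \eqref{emb} is bijective. A trace on
polynomials of degree $j$ corresponds to a class of weight $j+4$, so the
degree of $\kappa$ is the product of the numbers $(j+4)/2$ over a homogeneous
basis of the right-hand side. For $\mathbb{Z}/m$ acting on $\C^2$ we have
$j=0,2,\dots,2m-4$, and we recover the order $m!$ of the Weyl group.
\end{remark}

\section{Lifting vector fields.}\label{lift.sec}

\subsection{The lifting lemma.}
Recall that a finitely generated module is \emph{maximal Cohen-Macaulay} if
its depth at each prime is at least the height of that prime. For the standard
facts about depth used below, see \cite{BH}.

\begin{lemma}\label{lift}
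Let a finite group $G$ act on a smooth irreducible affine variety $X$, put
$Z=\C[X]^G$, and let $\xi$ be a $G$-invariant vector field on $X$. Let $P$ be
a $Z$-module such that $P$ and $E=\End_Z(P)$ are maximal Cohen-Macaulay. Then
$\xi$ lifts to $P$: there is a $\C$-linear map $\nabla\colon P\to P$ with
\[
\nabla(zp)=\xi(z)p+z\nabla(p),\qquad z\in Z,\ p\in P.
\]
\end{lemma}

\begin{proof}
The ring $Z$ is a normal domain, so $P$ is reflexive. Put $P^*=\Hom_Z(P,Z)$
and $M=\Hom_Z(P^*,\C[X])$. Then $M$ is a $G$-equivariant $\C[X]$-module with
$M^G=P^{**}=P$. A presentation of $P^*$ exhibits $M$ as the kernel of a map of
finite free $\C[X]$-modules. As $X$ is smooth, $M$ is free at all primes of
height at most $2$. Let $F\subset\Spec Z$ be the image of the locus where $M$
is not locally free. It is closed of codimension at least $3$.

Cover the complement $O$ of $F$ by affine open sets $O_i$. Over the preimage
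of $O_i$ the module $M$ is a direct summand of a free module, so $\xi$ lifts
to it. Averaging a lift over $G$ and restricting it to invariants, we get a
lift $\nabla_i$ of $\xi$ to $P|_{O_i}$.

The differences $\nabla_i-\nabla_j$ are $Z$-linear and define a class in
$H^1(O,E)=H^2_F(E)$. This group is zero, because $E$ has depth at least $3$
along $F$. So we may correct the $\nabla_i$ by sections of $E$ to make them
agree on overlaps. They then define the required operator on
$\Gamma(O,P)=P$.
\end{proof}

\subsection{Proof of Proposition~\ref{line}.}
Let $H$ be the pull-back of $\Hf$ along $u\mapsto uc$. It is a graded algebra,
free over $\C[u]$, with $H/uH=R\smsh G$ and $eHe=Z$. In $H$ we have
\begin{equation}\label{rel}
[x,y]=u\sum\nolimits_{s\in\Sigma}c(s)\,\omega_s(x,y)\,s,\qquad x,y\in V^*.
\end{equation}
Consider the graded $(H,Z)$-bimodule $P=He$. It is free over $\C[u]$ and
$P/uP=R$, so it is finitely generated over $Z$. Put $E=\End_Z(P)$. Since $u$
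is injective on $P$, it is injective on $E$, and the second of the natural
maps
\[
R\smsh G=H/uH\longrightarrow E/uE\longrightarrow\End_A(R)
\]
is an embedding. The composite is bijective, as observed by Auslander
\cite{Au}: both ends are reflexive $A$-modules, and they agree over the open
set where $V\to V/G$ is a $G$-torsor, whose complement has codimension at
least two. Hence $E/uE=R\smsh G$.

This has two consequences. First, $E$ has no non-zero elements of negative
degree. Second, $P$ and $E$ are maximal Cohen-Macaulay over $Z$. Indeed, they
are finitely generated graded modules on which $u$ is injective, and their
reductions $R$ and $R\smsh G$ are maximal Cohen-Macaulay over $A=Z/uZ$.

Now assume that $Z\cong A[u]=\C[V\times\C]^G$. By Lemma~\ref{lift}, the vector
field $\partial/\partial u$ lifts to an operator $\nabla$ on $P$. The
homogeneous component of $\nabla$ of degree $-2$ is again a lift, so we may
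assume that $\nabla$ has degree $-2$. Then $\delta=[\nabla,-]$ is a derivation
of $E$ of degree $-2$, and $\delta(u)=1$. For reasons of degree, $\delta$
kills the images of $G$ and $V^*$. Applying $\delta$ to \eqref{rel} gives
\[
0=\sum\nolimits_{s\in\Sigma}c(s)\,\omega_s(x,y)\,s\qquad\text{in }E,
\text{ for all }x,y\in V^*.
\]
The elements $s$ are linearly independent in $E/uE=R\smsh G$, and no
$\omega_s$ is zero. Therefore $c=0$.\qed

\appendix
\section{Appendix.}

Here we deduce Proposition~\ref{kur} from Proposition~\ref{bound}. The
argument is the usual Kuranishi construction, followed by an induction on
small extensions as in \cite{Sch}. Compare \cite[Theorem 1.10]{GK}. We write
$T=HP^2(A)=\bigoplus_{k>0}T_k$ for the weight decomposition.

\subsection{Cochains.}
Put
\[
\LL^0=\Hom(A,A),\quad \LL^1=\Hom(S^2A\oplus{\wedge}^2A,\,A),\quad
\LL^2=\Hom(A^{\otimes3},A)^{\oplus3}.
\]
The product and the bracket of $A$ form an element $\pi\in\LL^1$. The
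associativity, Leibniz and Jacobi identities for $\pi+\alpha$ take the form
\begin{equation}\label{mc}
d\alpha+Q(\alpha,\alpha)=0,
\end{equation}
where $d\colon\LL^1\to\LL^2$ is linear and $Q$ is bilinear. (In a deformation
a unit exists automatically.) For $b\in\LL^0$, the change of basis $1+\eps b$
turns $\pi$ into $\pi+\eps\,\partial b$, and $T=\Ker d/\partial\LL^0$.

Let $\LL^0_k$, $\LL^1_k$, $\LL^2_k$ consist of the maps of degree $-k$, the
pairs of degrees $(-k,-k-2)$, and the triples of degrees $(-k,-k-2,-k-4)$. The
maps $d$ and $\partial$ preserve $k$, and $Q$ adds it. Every cochain is the
sum of its homogeneous components, and this sum is finite on given arguments.

If a cocycle $\alpha=\sum\alpha_j$ represents a class of weight $k$, then
$\sum_j(2^j-2^k)\alpha_j=\partial b$ for some $b=\sum b_j$. Hence
$\alpha-\alpha_k=\partial\sum_{j\ne k}b_j/(2^j-2^k)$. It follows that
$T_k=(\LL^1_k\cap\Ker d)/\partial\LL^0_k$. Choose decompositions
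\[
\LL^1_k=\partial\LL^0_k\oplus T_k\oplus K_k
\]
in which the first two summands add up to $\LL^1_k\cap\Ker d$. Choose also
left inverses $\sigma\colon\LL^2_k\to K_k$ to $d|_{K_k}$.

\subsection{Construction of the family.}
For $t=\sum t_k\in T$, define $\alpha(t)=\sum_{k>0}\alpha_k$ recursively by
\begin{equation}\label{rec}
\alpha_k=t_k-\sigma\sum\nolimits_{i+j=k}Q(\alpha_i,\alpha_j).
\end{equation}
Then $\alpha_k$ is a weighted homogeneous polynomial in $t$ of degree $k$,
with linear part $t_k$. Let $S\subset T$ be the subscheme on which $\alpha(t)$
satisfies \eqref{mc}. The structure $\pi+\alpha(t)$ makes $A\otimes\C[S]$ a
graded Poisson deformation.

A graded deformation over $\Lambda$ is a free $\Lambda$-module. So it is
$A\otimes\Lambda$ with a structure $\pi+\sum_{k>0}\alpha_k$, where
$\alpha_k\in\LL^1_k\otimes\Lambda_k$. A change of basis $1+b$ with
$b\in\LL^0_k\otimes\Lambda_k$ adds $\partial b$ to $\alpha_k$ and does not
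affect the earlier terms. Making such changes for $k=1,2,\dots$, we achieve
$\alpha_k\in(T_k\oplus K_k)\otimes\Lambda_k$ for all $k$. Only finitely many
of the changes act in any given degree. Let $t_k\in T_k\otimes\Lambda_k$ be
the first component of $\alpha_k$. Applying $\sigma$ to \eqref{mc} gives
\eqref{rec}. So $\alpha=\alpha(t)$, and $t$ is a graded map
$\Spec\Lambda\to S$ which induces the given deformation.

\subsection{Universality.}
Assume that $S=T$. Let $\Lambda\ne\C$ be a local Artin algebra, and choose a
non-zero ideal $I\subset\m$ with $\m I=0$. Note that
$\alpha(t+t')=\alpha(t)+t'$ for $t\in T\otimes\m$ and $t'\in T\otimes I$. We
prove three claims by induction on $\dim\Lambda$.

\emph{Every automorphism of a deformation $\widetilde A$ is a product of
automorphisms $\exp\{a,-\}$ with $a\in\m\widetilde A$.} Such products lift
from $\Lambda/I$ to $\Lambda$, so we may assume that the automorphism is the
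identity modulo $I$. It then differs from the identity by a Poisson derivation
$A\to A\otimes I$, which is Hamiltonian because $HP^1(A)=0$.

\emph{Every deformation $\pi+\alpha$ is isomorphic to $\pi+\alpha(t)$ for some
$t\in T\otimes\m$.} After a change of basis we may assume that
$\alpha\equiv\alpha(t)$ modulo $I$. Both satisfy \eqref{mc}, so their
difference is a cocycle. Write it as $t'+\partial b$ with $t'\in T\otimes I$
and $b\in\LL^0\otimes I$. The change of basis $1-b$ turns $\alpha$ into
$\alpha(t+t')$.

\emph{The element $t$ is unique.} Suppose that $t$ and $\tilde t$ give
isomorphic deformations. Then $t\equiv\tilde t$ modulo $I$, and the
isomorphism reduces to an automorphism modulo $I$. This automorphism lifts, by
the first claim, so we may take the isomorphism to be $1+b$ with
$b\in\LL^0\otimes I$. Then $\tilde t-t=\partial b$, and hence $\tilde t=t$.

This proves formal universality. A graded map $\C[T]\to\Lambda$ to a graded
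base is determined by its reductions modulo the powers of $\m$, so the
classifying map is unique in the graded case as well.\qed

\end{document}
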